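\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{rem}{Remark}
\newtheorem{newcase}{Case}

\title{Every Hamiltonian cubic graph is $(1,2^6)$-packing edge-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1,2^k)$-packing edge-coloring of a graph is a partition of its edges into one matching and $k$ induced matchings. Liu, Santana, and Short proved that $k=7$ suffices for every subcubic graph. Seven are needed for the graph $K^*$ obtained by subdividing one edge of $K_{3,3}$. Hocquard, Lajou, and Lu\v zar conjectured that $k=6$ suffices for subcubic graphs that are $3$-edge-colorable, and also for those that are planar.

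We prove both conjectures for Hamiltonian graphs. More generally, if a subcubic graph has a $2$-factor in which at most one cycle has length not divisible by three, then it is $(1,2^6)$-packing edge-colorable if and only if it does not contain $K^*$. The number six is best possible.
\end{abstract}

\section{Introduction}

A $(1^j,2^k)$-packing edge-coloring of a graph partitions its edge set into $j$ matchings and $k$ induced matchings. These colorings, introduced by Gastineau and Togni~\cite{GT}, range from proper edge-colorings ($k=0$) to strong edge-colorings ($j=0$). We consider $j=1$ and subcubic graphs, that is, graphs of maximum degree at most three. Our graphs are finite and simple.

Andersen~\cite{A} and Hor\'ak, Qing, and Trotter~\cite{HQT} showed that the edges of a subcubic graph can be partitioned into ten induced matchings. Hocquard, Lajou, and Lu\v zar~\cite{HLL} obtained a $(1,2^8)$-packing edge-coloring in general, and a $(1,2^7)$-packing edge-coloring in the $3$-edge-colorable case. Liu, Santana, and Short~\cite{LSS} then proved that one matching and seven induced matchings suffice for all subcubic multigraphs. Their bound is attained by the graph $K^*$, which is $K_{3,3}$ with one edge subdivided. This graph is neither $3$-edge-colorable nor planar, and the seventh induced matching is expected to be unnecessary under either assumption.

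\begin{conjecture}[Hocquard, Lajou, and Lu\v zar~\cite{HLL}]\label{conj:hll}
A subcubic graph that is $3$-edge-colorable or planar has a $(1,2^6)$-packing edge-coloring.
\end{conjecture}

Earlier improvements of the bound seven rely on local structure. Five induced matchings suffice for subcubic outerplanar graphs, by Li, Li, and Liu~\cite{LLL}, and for subcubic planar graphs of girth at least $12$, by Kim, Liu, and Xu~\cite{KLX}. Chen, Deng, Nan, Tan, and Zhou proved the same for connected claw-free subcubic graphs other than the triangular prism (see~\cite{KLX}). Our result assumes a suitable $2$-factor instead, and it identifies $K^*$ as the only obstruction.

\begin{thm}\label{thm:main}
Let $G$ be a subcubic graph with a $2$-factor in which at most one cycle has length not divisible by three. Then $G$ is $(1,2^6)$-packing edge-colorable if and only if $K^*$ is not a subgraph of $G$.
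\end{thm}

At most one edge can leave a copy of $K^*$ in a subcubic graph. Hence the only Hamiltonian subcubic graph containing $K^*$ is $K^*$ itself.

\begin{cor}\label{cor:ham}
Every Hamiltonian subcubic graph other than $K^*$ is $(1,2^6)$-packing edge-colorable. In particular, Conjecture~\ref{conj:hll} holds for Hamiltonian graphs.
\end{cor}

The corollary applies to almost all cubic graphs and to all fullerene graphs, since these are Hamiltonian by theorems of Robinson and Wormald~\cite{RW} and Kardo\v s~\cite{K}, respectively.

The examples in~\cite{HLL} show that both statements are sharp. In $K^*$ and in $K_{3,3}$, a matching has at most three edges and an induced matching has at most one. Thus the ten edges of $K^*$ require seven induced matchings. Since colorings restrict to subgraphs, this proves the `only if' part of Theorem~\ref{thm:main}. The nine edges of the Hamiltonian graph $K_{3,3}$ require six.

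\begin{rem}
Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:hll} in full. Also, unlike the theorem of~\cite{LSS}, it allows the matching to cover vertices of degree two.
\end{rem}

As in~\cite{GT}, we color along a $2$-factor. We group the six induced matchings into three pairs and assign the pairs periodically along each cycle. Choosing a color within each pair is then a parity problem, which we solve by exchanging edges with the matching. Simpler moves of an edge into the matching are used in~\cite{HLL,LSS}. Section~\ref{sec:lemmas} develops the exchanges. Section~\ref{sec:final} treats the cycle on which the periodic pattern does not close up, and Section~\ref{sec:further} lists open problems. The proof uses no computer.

\section{Main lemmas}\label{sec:lemmas}

Throughout, $G$ is a subcubic graph not containing $K^*$, and \emph{colorable} means $(1,2^6)$-packing edge-colorable. Two distinct edges \emph{see} each other if they share an end or are joined by an edge.

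A \emph{scheme} is a partition of $E(G)$ into a matching $M$ and three \emph{classes} $X,Y,Z$. A vertex is \emph{covered} if it is an end of an edge of $M$. For a class $T$, let $V_T$ be the set of ends of $T$-edges, and let $\Gamma_T$ be the graph with vertex set $T$ in which two edges are adjacent when they see each other. If $\Gamma_X,\Gamma_Y,\Gamma_Z$ are bipartite, then $G$ is colorable. Two $T$-edges that see each other lie in the same component of $G[V_T]$, so these components can be treated separately.

We also give vertices \emph{labels} $x,y,z$. The labels of $X$ are $y,z$, those of $Y$ are $z,x$, and those of $Z$ are $x,y$. A $T$-edge is \emph{standard} if its ends carry the two labels of $T$. It is \emph{lone} if it is standard and shares no end with another $T$-edge.

A component of $G[V_T]$ is a \emph{ring} of class $T$ if it is a cycle alternating between standard $T$-edges and other edges, called \emph{connectors}, such that each connector satisfies one of the following:
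\begin{itemize}
\item it belongs to $M$; or
\item its ends have the same label, it belongs to the class other than $T$ having this label, and at most one of its ends is covered.
\end{itemize}
A component of $G[V_T]$ is \emph{harmless} if it is a ring or if its $T$-edges induce a bipartite subgraph of $\Gamma_T$. For example, a path with no three consecutive $T$-edges is harmless, since each of its $T$-edges sees at most one other in each direction.

\begin{lemma}\label{lem:ring}
If $G$ has a scheme in which all components of $G[V_X]$, $G[V_Y]$, and $G[V_Z]$ are harmless, then $G$ is colorable.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_m$ be the rings with an odd number of connectors. Call a vertex of $R_i$ \emph{busy} if it is covered by an edge outside $R_i$. We choose, in order, pairwise disjoint edges $f_1,\dots,f_m$, where $f_i$ is an edge of $R_i$ that is not a connector and has no busy end.

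Suppose $f_1,\dots,f_{i-1}$ are chosen. Say $R_i$ has class $X$ and has $k$ connectors. Call a vertex of $R_i$ \emph{blocked} if it is busy or is an end of some $f_j$ with $j<i$.

Consider a vertex $t$ of $R_i$ that is an end of such an $f_j$. Rings of the same class are disjoint, so we may assume that $R_j$ has class $Y$. Then $t$ has label $z$. The $X$-edge at $t$ leads to label $y$ and so is not on $R_j$. The edge $f_j$ leads to label $x$ and so is not on $R_i$. Hence the third edge $tt'$ at $t$ is a connector of both rings, and $t'$ has label $z$. The other two edges at $t'$ belong to $X$ and $Y$, so $t'$ is not busy. Moreover, $t'$ lies on no third ring and is not an end of $f_j$. Thus $t'$ is not blocked.

Together with the definition of a ring, this shows that every connector of $R_i$ has at most one blocked end, and that a connector whose ends have different labels has none. The label changes an even number of times around $R_i$, and it changes on each of the $k$ edges of class $X$. As $k$ is odd, it also changes on some connector. Therefore at most $k-1$ vertices are blocked, and one of the $k$ edges of class $X$ can serve as $f_i$.

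Now move every $f_i$ to $M$, and move the two connectors of $R_i$ next to $f_i$ to the class of $R_i$. If a connector is requested by two classes, give it to either one. The new $M$ is a matching. The change on $R_i$ replaces a cycle of odd length $k$ in the relevant graph $\Gamma_T$ by a cycle of length $k+1$, and losing edges to another class only deletes vertices of $\Gamma_T$. So all three graphs $\Gamma_T$ are now bipartite.
\end{proof}

A few components will need similar exchanges before Lemma~\ref{lem:ring} applies. A lone $T$-edge $f$ is \emph{flippable} if, for each end $b$ of $f$ covered by an edge $bb'\in M$, the vertex $b'$ is an end of a lone $T$-edge and has degree two in $G[V_T]$. To \emph{flip} $f$, move it to $M$ and move the edges of $M$ that met it to $T$. We say that $f$ sees an edge \emph{through} its end $b$ if that edge has an end adjacent to $b$ in $G-f$.

\begin{lemma}\label{lem:flip}
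Flipping a flippable $T$-edge $f$ produces a scheme with the following properties.
\begin{enumerate}
\item[(a)] In $\Gamma_T$, the vertex $f$ is replaced by one vertex for each previously covered end $b$ of $f$. This vertex inherits the neighbors that $f$ saw through $b$. If there are two new vertices, they are adjacent. Nothing else changes in $\Gamma_X,\Gamma_Y,\Gamma_Z$.
\item[(b)] Every ring not containing $f$ remains a ring.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $M$ remains a matching. Let $bb'$ be a new $T$-edge, and let $g$ be the old $T$-edge at $b'$. The only neighbors of $b'$ in $V_T$ are $b$ and the other end of $g$. Since $g$ was lone, the old $T$-edges seen by $bb'$ are exactly those that $f$ saw through $b$. This gives (a).

For (b), let $R$ be a ring of class $S$ that contains an end $b$ of $f$ but not $f$ itself. Then $S\ne T$, and $b$ has the label common to $S$ and $T$. The connector of $R$ at $b$ is not a $T$-edge, because $f$ is lone. So it is an edge $bb'\in M$. As $b'$ is an end of a standard $T$-edge, it has the same label as $b$. After the flip, $bb'\in T$ and $b'$ is uncovered, so $bb'$ is a connector of the second kind.
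\end{proof}

A path or cycle is \emph{periodic} if any three consecutive vertices have distinct labels. Each scheme below starts from disjoint periodic paths and cycles, whose edges are placed in the classes that make them standard. We write $T(w)$ for the edge of these paths and cycles that is incident to $w$ and placed in $T$. All other edges go to $M$, apart from a few that we list. A standard edge outside $T$ has an end whose label is not a label of $T$. So a component of $G[V_T]$ containing none of the listed edges alternates between standard $T$-edges and edges of $M$. It is a path or a ring, and it stays harmless under the flips we make in other components, by Lemma~\ref{lem:flip}. We therefore discuss only the remaining components.

To describe such a component, we name some of its vertices as \emph{terminals}. The \emph{thread} at a terminal $w$ starts along $T(w)$ and continues in $G[V_T]$ alternately along edges of $M$ and of $T$, until it reaches a terminal or can go no further. Its \emph{size} is its number of $T$-edges, and these edges form a path in $\Gamma_T$. The inner vertices of all our threads have degree two in $G[V_T]$. Lemma~\ref{lem:flip} gives two operations.
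\begin{itemize}
\item If a thread has size at least three and its first three $T$-edges are lone, we \emph{lengthen} it by flipping the second. This adds one vertex to its path in $\Gamma_T$.
\item Suppose a thread of size at least two starts at an uncovered terminal $w$ and its first two $T$-edges are lone. We \emph{cut} it at $w$ by flipping $T(w)$. This destroys every cycle of $\Gamma_T$ running along the thread.
\end{itemize}

The next lemma is the only place where the exclusion of $K^*$ is used.

\begin{lemma}\label{lem:extra}
Suppose that, for some vertex $c$, the graph $G-c$ has a $2$-factor whose cycles are periodic. Suppose also that $c$ has two neighbors $w_1,w_2$ with label $y$, and that $t_1t_2\in E(G)$, where $X(w_i)=w_it_i$. Then $G$ is colorable.
\end{lemma}

\begin{proof}
Write $Z(w_i)=w_is_i$ for $i=1,2$, so $t_i$ has label $z$ and $s_i$ has label $x$. Let $w_3$ be the third neighbor of $c$. If there is none, statements about $w_3$ are to be ignored. We put $cw_1$ in $M$. In each case we make all components harmless and then apply Lemma~\ref{lem:ring}.

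\textbf{Case 1:} $s_1s_2\notin E(G)$. Put $cw_2$ in $Z$. If $w_3$ has label $x$ or $z$, put $cw_3$ in $Y$. The component of $c$ in $G[V_Y]$ is then a harmless path starting at $c$. If $w_3$ has label $y$, put $cw_3$ in $X$ and flip $w_2t_2$. The component of $c$ in $G[V_X]$ becomes a harmless path $t_2t_1w_1cw_3\cdots$.

For $Z$, the terminals are the vertices $w_i$ in $V_Z$, and $cw_2$ sees exactly the edges $Z(w_i)$. At most one thread joins two terminals. By interchanging the indices $1$ and $2$ at the outset, we may assume that it does not join $w_2$ to $w_3$. If it has size $k$, it gives an odd cycle in $\Gamma_Z$ exactly when $k$ is even. Suppose this happens. If the thread joins $w_1$ to $w_3$, cut it at $w_3$. If it joins $w_1$ to $w_2$, then $k\ge4$ because $s_1s_2\notin E(G)$, and we lengthen it, starting from $w_1$.

\textbf{Case 2:} $s_1s_2\in E(G)$. The labels $x$ and $z$ now play symmetric roles, so we may assume that $w_3$ has label $y$ or $z$. Note that $w_3\notin\{t_1,t_2,s_1,s_2\}$, as these vertices have degree three in $G-c$. Put $cw_3$ in $X$.

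\textbf{Case 2.1:} One of $t_1s_2,t_2s_1$ is an edge, say $t_1s_2$. Then $t_2s_1$ is not an edge, since otherwise $c,w_1,w_2,t_1,t_2,s_1,s_2$ would span $K^*$. Keep $cw_1,t_1t_2,s_1s_2$ in $M$, and assign or reassign
\[
w_1t_1,\ t_1s_2\in X,\qquad w_2t_2,\ w_1s_1\in Y,\qquad cw_2,\ w_2s_2\in Z.
\]
The components that meet these seven vertices are paths. They start with $s_2t_1w_1$ in $G[V_X]$, with $s_2w_2c$ in $G[V_Z]$, and with $w_2t_2$ or $w_1s_1$ in $G[V_Y]$. None has three consecutive edges of its class; for $Y$ this uses $t_2s_1\notin E(G)$. So they are harmless.

\textbf{Case 2.2:} Neither $t_1s_2$ nor $t_2s_1$ is an edge. Put $cw_2$ in $Y$ and flip $w_2t_2$. As before, the component of $t_1$ in $G[V_X]$ is a harmless path. The vertex $t_1$ is now uncovered.

For $Y$, the terminals are $t_1,t_2,s_1,s_2$, together with $w_3$ if it has label $z$. Apart from the threads, the adjacencies in this part of $\Gamma_Y$ are those between consecutive members of
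\[
Y(t_1),\quad Y(t_2),\quad cw_2,\quad Y(s_2),\quad Y(s_1),
\]
and the one between $cw_2$ and $Y(w_3)$ when $w_3$ is a terminal. Let $A=\{t_1,s_1\}$, and let $B$ consist of the other terminals. Call a thread joining two terminals \emph{bad} if it has odd size and joins $A$ to $B$, or has even size and both ends in the same set. If no thread is bad, we obtain a bipartition by placing $cw_2$ and the $Y$-edges at $A$ on one side, placing the $Y$-edges at $B$ on the other, and alternating along the threads.

We can repair a bad thread of size at least three by lengthening it. We can repair one of size two with an end at $t_1$ or $w_3$ by cutting it there. Since a standard $Y$-edge joins labels $z$ and $x$, the only other possible bad threads are the single edge $w_3s_1$ and a thread of size two from $t_2$ to $s_2$. We are done unless one of these occurs, and one also occurs after interchanging the indices $1$ and $2$. Each terminal starts just one thread, so the only remaining possibility is that there are threads $t_ig_ir_is_i$ for both $i=1,2$.

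In this situation, move $t_1g_1,r_1s_1,r_2s_2$ to $M$, and move $g_1r_1,s_1s_2,g_2r_2$ to $Y$. Then $M$ is still a matching, and the only cycle in this part of $\Gamma_Y$ is the $4$-cycle $cw_2,t_2g_2,g_2r_2,s_1s_2$. No ring is affected. Indeed, $g_ir_i$ joins labels $x$ and $z$, so its ends lie on no ring of class $X$ or $Z$. The component of $t_1$ in $G[V_X]$ is a path, and so is the component $w_1s_1s_2w_2$ of $G[V_Z]$.
\end{proof}

\section{Final Proof Using the 2-factor}\label{sec:final}

We now prove the `if' part of Theorem~\ref{thm:main}.

\subsection*{Setup}

Let $F$ be the given $2$-factor, and let $M=E(G)\setminus E(F)$ initially. If $w$ has degree three, its \emph{partner} $w'$ is the other end of its edge outside $F$. This notation stays fixed when $M$ changes. Label periodically every cycle of $F$ whose length is divisible by three. If this accounts for all cycles, Lemma~\ref{lem:ring} finishes the proof.

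Otherwise, let $C=v_0v_1\cdots v_{n-1}v_0$ be the remaining cycle. All congruences below are modulo three. Once the numbering of $C$ is chosen, we give $v_i$ the label $y$, $z$, or $x$ according as $i\equiv0$, $1$, or $2$. The path $v_0\cdots v_{n-1}$ is then periodic, and only the edge $v_{n-1}v_0$ is unassigned. We abbreviate
\[
u=v_0,\qquad a=v_1,\qquad p=v_{n-2},\qquad v=v_{n-1}.
\]

Call a numbering of $C$, in either direction, \emph{favorable} if $u$ has no partner, or $u'\notin V(C)$, or $u'=v_j$ with $j\equiv2$. For a favorable numbering we may assume that $u'$, if it exists, has label $x$, by permuting the labels outside $C$ when necessary.

\begin{lemma}\label{lem:reroute}
Suppose $n\equiv1$ and $\{a',v'\}=\{v_m,v_{m+1}\}$, where $m\equiv0$ and $3\le m\le n-4$. Then $G$ is colorable.
\end{lemma}

\begin{proof}
If $a'=v_m$, replace $C$ by the two cycles $v_1\cdots v_mv_1$ and $v_{n-1}v_{n-2}\cdots v_{m+1}v_{n-1}$. If $a'=v_{m+1}$, replace it by the cycle $v_1\cdots v_mv_{n-1}v_{n-2}\cdots v_{m+1}v_1$. Each new cycle has length divisible by three. Relabel it $y,x,z,y,x,z,\dots$ in the order written. Then $a$ and $v$ have label $y$, and the adjacent vertices $v_m$ and $v_{m+1}$ have label $z$. Lemma~\ref{lem:extra} applies with $c=u$.
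\end{proof}

\subsection*{Final Cases}

We may replace $C$ by any cycle of $G$ on the same vertex set. We choose one with a favorable numbering if possible. In each case we either apply Lemma~\ref{lem:reroute}, or make all components harmless so that Lemma~\ref{lem:ring} applies.

\begin{newcase}
$n\equiv2$ and $C$ has a favorable numbering.
\end{newcase}

\begin{proof}
Use this numbering. The vertices $u,p$ have label $y$, the vertices $a,v$ have label $z$, and $ua,vp\in X$. If $u'$ exists, move $uu'$ to $Z$. Since $a,v\notin V_Z$, the component of $u$ in $G[V_Z]$ is a harmless path starting at $u$.

\textbf{Case 1.1.} The vertex $v$ has no partner with label $y$. Put $uv$ in $M$, and move $vv'$ to $Y$ if $v'$ exists. Since $u,p\notin V_Y$, this creates only a harmless path in $G[V_Y]$. Unless $v'$ exists and has label $z$, all components of $G[V_X]$ alternate between $X$ and $M$, and we are done.

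Suppose $v'$ has label $z$. For $X$, take the terminals $u,v,v'$. The only adjacencies outside the threads join $vp$ to $ua$ and to $X(v')$. So there is at most one cycle in this part of $\Gamma_X$, and it comes from a thread joining two terminals. Suppose the cycle is odd. Then the thread has size at least two. If $v'$ is one of its ends, cut it at $v'$. Otherwise it joins $u$ to $v$ and has odd size at least three, and we lengthen it.

\textbf{Case 1.2.} The partner $v'$ has label $y$. Put $uv$ in $Y$. Now $u$ is uncovered, and $v$ is the only vertex of degree three in $G[V_X]$. We first treat $X$.
\begin{enumerate}
\item[(i)] If $a'$ exists and has label $y$ or $z$, flip $ua$. This is allowed because $a'\ne v$. The vertex $u$ leaves $V_X$, the component of $a$ is a harmless path starting at $a$, and all other components alternate between $X$ and $M$.
\item[(ii)] Otherwise $a$ has degree one in $G[V_X]$. A cycle through $v$ must then alternate between $X$ and $M$. If there is one with an odd number of $X$-edges, flip $vp$, which makes the corresponding cycle of $\Gamma_X$ even. The edges $vv'$ and $pp'$ that leave $M$ do not lie in $G[V_Y]$.
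\end{enumerate}

For $Y$, the terminals are those of $a,u',a'$ that exist and lie in $V_Y$. The adjacencies outside the threads are between consecutive members of
\[
Y(u'),\quad uv,\quad Y(a),\quad Y(a'),
\]
where the first or last member may be absent. Again there is at most one cycle, and it comes from a thread joining two terminals. Suppose the cycle is odd.

If the thread has size one, it must be the edge $u'a'$. Then $a'$ has label $z$, so we used (i). Both $u'$ and $a'$ are uncovered, and flipping $u'a'$ destroys the cycle. If the thread has size at least two and ends at $u'$, cut it there. In the remaining situation it joins $a$ to $a'$ and has odd size at least three, so we lengthen it.
\end{proof}

\begin{newcase}
$n\equiv2$ and $C$ has no favorable numbering.
\end{newcase}

\begin{proof}
Every vertex of $C$ has its partner on $C$, and no chord cuts off an arc of length congruent to $2$. Hence, in any numbering,
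\begin{equation}\label{eq:chords}
j-i\equiv1\quad\text{for every chord }v_iv_j\text{ with }i<j.
\end{equation}
Fix a direction of $C$. Call an edge $v_iv_{i+1}$ of $C$ \emph{crossed} if $v_{i+1}'$ is the successor of $v_i'$.

We claim that two consecutive edges of $C$ are not crossed. We may assume that a crossed edge exists. Choose the numbering so that $v_0v_1$ is crossed and $v_0'=v_j$ with $j$ as small as possible. By~\eqref{eq:chords}, we have $j\equiv1$ and $4\le j\le n-4$, and $v_2'=v_m$ with $m>2$ and $m\equiv0$. If $m>j$, consider the cycle
\[
v_0v_jv_{j-1}\cdots v_1v_{j+1}\cdots v_{n-1}v_0.
\]
Here $v_2$ and $v_m$ occupy positions $j-1$ and $m$, both divisible by three. One of the arcs between them therefore has length congruent to $2$. This cycle has a favorable numbering, contrary to the choice of $C$. Thus $m<j$. Now $v_1v_2$ is not crossed because $m\ne j+2$, and $v_2v_3$ is not crossed by the minimality of $j$. This proves the claim.

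Renumber $C$ so that neither $pv$ nor $vu$ is crossed, and put $uv$ in $Z$. By~\eqref{eq:chords}, the vertices $a'$ and $p'$ have label $x$, the vertex $v'$ has label $y$, and the vertices $u'$ and $v_{n-3}'$ have label $z$. It follows that in each of the sequences
\[
X(u'),\ ua,\ vp,\ X(v')\qquad\text{and}\qquad Z(v'),\ uv,\ Z(p),\ Z(p'),
\]
each of the two middle edges sees, within its class, exactly its two neighbors in the sequence.

Take the terminals $u',v'$ for $X$ and $v',p'$ for $Z$. In either class, an odd cycle arises only if a thread of odd size joins the two terminals. For $X$, size one would make $u'$ the successor of $v'$, so $vu$ would be crossed. For $Z$, size one would make $v'$ the successor of $p'$, so $pv$ would be crossed. Thus each such thread has size at least three and can be lengthened. By~\eqref{eq:chords}, every chord joins different labels, so the two threads share no edge of $M$. Lengthening one therefore leaves the other intact.
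\end{proof}

\begin{newcase}
$n\equiv1$ and $C$ has a favorable numbering.
\end{newcase}

\begin{proof}
Take any favorable numbering and put $uv$ in $X$. Then $u\notin V_Y\cup V_Z$, and $G[V_X]$ has maximum degree at most two. Only the component of $u$ in $G[V_X]$ needs attention. If it is a path, it is harmless. Otherwise it is a cycle with $k$ lone $X$-edges in addition to $vu$ and $ua$. It is harmless if $k$ is even. If $k\ge3$ is odd, we flip the second of these $k$ edges.

Suppose $k=1$. Then $a'v'$ is a lone $X$-edge of $F$. If it lies on $C$, it has the form $v_mv_{m+1}$ with $m\equiv0$ and $3\le m\le n-4$, and Lemma~\ref{lem:reroute} applies. So we may assume that, for every favorable numbering, $a'v'$ is an $X$-edge of $F$ outside $C$.

In particular, some vertex of $C$ has its partner outside $C$. Any such vertex can serve as $u$, so its two neighbors on $C$ also have their partners outside $C$. Hence all vertices of $C$ do, and $v_{i-1}'v_{i+1}'\in E(F)$ for every $i$, with indices modulo $n$. If $n\ge7$, then $v_0',v_2',v_4',\dots$ form a second cycle of $F$ whose length, $n$ or $n/2$, is not divisible by three. This is a contradiction.

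If $n=4$, then $v_0'v_2'$ and $v_1'v_3'$ are edges of periodic cycles, so some label occurs on both. Choose $u\in\{v_0,v_2\}$ so that $u'$ has this label, and permute the labels outside $C$ to make it $x$. Then $a'v'$ has an end with label $x$ and is not an $X$-edge, again a contradiction.
\end{proof}

\begin{newcase}
$n\equiv1$ and $C$ has no favorable numbering.
\end{newcase}

\begin{proof}
Every vertex of $C$ has its partner on $C$. In a fixed direction, the length of the arc from a vertex to its partner is congruent to $0$ or $1$. The two ends of a chord give different residues, so both residues occur. Number $C$ so that the residue is $1$ at $v$ and $0$ at $u$. Then $u,v,u',v'$ all have label $y$.

Put $uv$ in $M$, move $uu'$ to $Z$, and move $vv'$ to $X$. This construction is symmetric under reversing the numbering and interchanging $x$ with $z$, and $X$ with $Z$.

For $X$, take the terminals $u,u',v'$, and write $X(v')=v't$. The adjacencies outside the threads are between consecutive members of
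\[
X(u'),\quad ua,\quad vv',\quad v't.
\]
Every $X$-edge other than $vv'$ and $v't$ is lone. At most one thread joins two terminals, and its size $k$ is at least two because the terminals have the same label. It gives an odd cycle in exactly the following situations.
\begin{enumerate}
\item[(i)] It ends at $u'$ and $k$ is odd. We can cut it at $u'$. The edge that leaves $M$ has an end with label $z$, so it lies on no $Z$-thread, and $v'$ stays uncovered.
\item[(ii)] It joins $u$ to $v'$ and $k$ is even. If $k=2$, then $a'=t$, and Lemma~\ref{lem:reroute} applies with $v_m=v'$. So we may assume that $k\ge4$. We can then lengthen the thread, starting from $u$.
\end{enumerate}
The symmetric statements hold for $Z$. If only one class needs a repair, we make it. If both do and one is in situation (i), we repair that class first, which leaves the other repair available.

Finally, suppose that both classes are in situation (ii). The two edges to be flipped might share an end, so we repair $X$ differently: move $ua$ and $v't$ to $M$, and move $uv,aa',tt'$ to $X$. Then $M$ is still a matching. The odd cycle of $\Gamma_X$ becomes the cycle formed, in order, by $uv$, $aa'$, the $k-2$ inner $X$-edges of the thread, $t't$, and $v'v$. Its length $k+2$ is even, and the thread at $u'$ is attached to it only at $uv$.

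This change preserves all rings. The vertices $u,v,v'$ lie on no ring, and neither $aa'$ nor $tt'$ lies in $G[V_Z]$. If one of these two edges is a connector of a ring of class $Y$, then both its ends have label $z$, it now belongs to $X$, and just one of its ends is covered. The $Z$-thread is intact, so we can lengthen it, starting from $v$.
\end{proof}

These four cases complete the proof of Theorem~\ref{thm:main}.

\section{Further Research}\label{sec:further}

Theorem~\ref{thm:main} suggests that $K^*$ is the only obstruction in general. The following statement would imply both parts of Conjecture~\ref{conj:hll}.

\begin{conjecture}\label{conj:all}
Every subcubic graph not containing $K^*$ is $(1,2^6)$-packing edge-colorable.
\end{conjecture}

Lemma~\ref{lem:ring} handles any number of rings at once. What we do not control is the interaction between several cycles whose lengths are not divisible by three, since short threads may join terminals belonging to different cycles. A natural next case of Conjecture~\ref{conj:all} is that of cubic graphs having a $2$-factor with two cycles.

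It would also be interesting to know whether all but finitely many Hamiltonian cubic graphs are $(1,2^5)$-packing edge-colorable.

\begin{thebibliography}{9}

\bibitem{A} L.~D. Andersen, The strong chromatic index of a cubic graph is at most 10, \emph{Discrete Math.} 108 (1992), 231--252.

\bibitem{GT} N. Gastineau and O. Togni, On $S$-packing edge-colorings of cubic graphs, \emph{Discrete Appl. Math.} 259 (2019), 63--75.

\bibitem{HLL} H. Hocquard, D. Lajou, and B. Lu\v zar, Between proper and strong edge-colorings of subcubic graphs, \emph{J. Graph Theory} (2022), arXiv:2011.02175.

\bibitem{HQT} P. Hor\'ak, H. Qing, and W.~T. Trotter, Induced matchings in cubic graphs, \emph{J. Graph Theory} 17 (1993), 151--160.

\bibitem{K} F. Kardo\v s, A computer-assisted proof of the Barnette--Goodey conjecture: not only fullerene graphs are Hamiltonian, \emph{SIAM J. Discrete Math.} 34 (2020), 62--100.

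\bibitem{KLX} S.-J. Kim, X. Liu, and B. Xu, On $(1,2^4)$ and $(1,2^5)$-packing edge-coloring of sparse subcubic graphs, arXiv:2608.29163.

\bibitem{LLL} S. Li, Y. Li, and X. Liu, Packing edge-colorings of subcubic outerplanar graphs, arXiv:2411.05720.

\bibitem{LSS} X. Liu, M. Santana, and T. Short, Every subcubic multigraph is $(1,2^7)$-packing edge-colorable, \emph{J. Graph Theory} (2023), arXiv:2206.15046.

\bibitem{RW} R.~W. Robinson and N.~C. Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} 3 (1992), 117--125.

\end{thebibliography}

\end{document}
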